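\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Vector-valued Almost Sure Invariance Principles\\ With The Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
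\maketitle

\begin{abstract}
We consider $\R^d$-valued Birkhoff sums of non-stationary and random dynamical systems whose correlations of first and second order decay like $n^{1-1/\alpha}$, $0<\alpha<1/2$. We approximate them almost surely by sums of independent Gaussian vectors with error $O(n^\alpha(\log n)^{9/2})$, for every $d$ and with no assumption on the variance matrices. Hence the vector-valued almost sure invariance principle holds if the least eigenvalue of the variance grows at least like $n^\gamma$ with $\gamma>2\alpha$. It can fail for $\gamma=2\alpha$. For exponential decay the error is a power of $\log n$. The main tool is a Koml\'os--Major--Tusn\'ady type coupling for vector-valued martingales.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Gaussian approximation of the sums $S_n=\sum_{k\le n}\phi_k\circ T_k\circ\dots\circ T_1$, where the maps $T_k$ and the $\R^d$-valued observables $\phi_k$ may change with time, deterministically or at random. A vector-valued almost sure invariance principle (VASIP) says that $S_n$ equals a sum of independent Gaussian vectors, up to an error which is small compared with the standard deviation of $S_n$ in every direction.

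Su \cite{Su} proved the VASIP when correlations of first and second order decay like $n^{1-1/\alpha}$, $\alpha<1/2$, and the least eigenvalue of $\Cov(S_n)$ grows at least like $n^\gamma$. The exponent $\gamma=\gamma(d,\alpha)$ computed there always exceeds $0.99$ and tends to $1$ as $d\to\infty$. Under the same decay conditions we prove the following (Theorems \ref{thm:main}--\ref{thm:sharp}).
\begin{enumerate}
\item The error is $O(n^\alpha(\log n)^{9/2})$, whatever the dimension and the variances.
\item The VASIP therefore holds for every $\gamma>2\alpha$.
\item Neither the exponent $\alpha$ nor the condition $\gamma>2\alpha$ can be improved.
\end{enumerate}

These results compare with other work as follows.
\begin{enumerate}
\item Fleming-V\'azquez and Wang \cite{FW} recently found the threshold $2\alpha$ for the \emph{weak} invariance principle with $d=1$, and showed that the central limit theorem can fail below it. They assume a functional correlation bound, which involves correlations of all orders and also covers invertible maps. Our approximation is almost sure and vector-valued.
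\item For stationary scalar sequences, conditions on conditional moments like ours gave the exponent $\max(\alpha,1/3)$ in \cite{MR}, and $\max(\alpha,1/4)$ in \cite{DMR} using products of four terms. We reach $\alpha$ in the whole range with products of two terms.
\item For vector-valued observables, the exponents of \cite{MN} depend on $d$. Spectral methods give $n^{1/4+\epsilon}$ for stationary \cite{G} and random \cite{DrH} systems. For scalar observables of sequences of expanding maps, \cite{DoH} gives $(\operatorname{Var}S_n)^{1/4+\epsilon}$ with no growth condition. For exponentially mixing systems we get $(\log n)^{13/2}$, which is smaller once $\operatorname{Var}S_n\ge(\log n)^{26}$.
\item Exponents below $1/4$ are known for independent summands \cite{KMT,Z}, and for functions of i.i.d.\ innovations \cite{BLW,KW}. The non-stationary vector-valued result \cite{KW} needs nondegenerate variances on all long blocks. For scalar H\"older observables of a single map such exponents were obtained in \cite{CDKM,CDKM2}. We need neither innovations nor nondegeneracy.
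\end{enumerate}
We do not find the best power of the logarithm. For a scalar H\"older observable of one intermittent map, \cite{CDKM} gives $o(n^\alpha(\log n)^{\alpha+\epsilon})$ and shows that $\epsilon=0$ is impossible. The logarithmic factors in \cite{MR,DMR} are also smaller than ours.

The proof starts from a martingale approximation in the manner of Gordin \cite{Gor}. As Eldan, Mikulincer and Zhai \cite{EMZ} did for a single sum of i.i.d.\ vectors, we embed it in a continuous martingale, and we use the fact that a continuous martingale with deterministic bracket is Gaussian. The new step is a small predictable correction, with one term for each dyadic scale of variance. It makes the \emph{joint} bracket of all the partial sums almost deterministic.

Section \ref{sec:main} contains the main theorems and Section \ref{sec:app} their applications. Section \ref{sec:prob} proves the probabilistic theorem behind them. The main theorems are deduced in Sections \ref{sec:pf} and \ref{sec:sharp}, and the corollaries in Section \ref{sec:cor}. Two auxiliary lemmas are in the Appendix.

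\section{Definitions, Notations, Main Theorems}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, $*$ for transposition, and $\preceq$ for the order on symmetric matrices. The relation $a_n\precsim b_n$ means $a_n\le Cb_n$, and $a_n\approx b_n$ means $a_n\precsim b_n\precsim a_n$. Gaussian vectors may be degenerate.

A \emph{non-stationary dynamical system} is a sequence $(T_k)_{k\ge1}$ of non-singular maps of a probability space $(X,\mathcal B,\mu)$. The transfer operators are defined by $\int g\,P_kf\,d\mu=\int g\circ T_k\,f\,d\mu$. Put $T^n=T_n\circ\dots\circ T_1$, $P_m^n=P_n\cdots P_m$ (the identity if $n<m$) and $P^n=P_1^n$. Observables $\phi_k:X\to\R^d$ always satisfy $\sup_k\|\phi_k\|_\infty<\infty$ and $\int\phi_k\circ T^kd\mu=0$. Let
\[
S_n=\sum_{k=1}^n\phi_k\circ T^k,\qquad \sigma_n^2=\Cov(S_n),
\]
and let $\lambda(\sigma_n^2)$ be the least eigenvalue of $\sigma_n^2$.

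\begin{definition}[Gaussian approximation and VASIP]
A \emph{Gaussian approximation} of $(S_n)$ is a sequence of independent zero-mean Gaussian vectors $(G_k)$ on an extension of the probability space. Its errors are
\[
\mathrm{Err}_n=\max_{m\le n}\Big|S_m-\sum_{k\le m}G_k\Big|,\qquad
\mathrm{Err}'_n=\Big|\sigma_n^2-\sum_{k\le n}\Cov(G_k)\Big|.
\]
As in \cite{Su}, the \emph{VASIP} holds if $\lambda(\sigma_n^2)\to\infty$ and, for some $\epsilon>0$, there is a Gaussian approximation with $S_n-\sum_{k\le n}G_k=o(\lambda(\sigma_n^2)^{(1-\epsilon)/2})$ a.s.\ and $\mathrm{Err}'_n=o(\lambda(\sigma_n^2)^{1-\epsilon})$.
\end{definition}

\begin{theorem}[Non-stationary Dynamical Systems]\label{thm:main}
Let $\Phi_{i,j}=P_{i+1}^{i+j}(\phi_iP^i\one)\,\phi_{i+j}^*$. Suppose that for all $i,n\ge1$ and $j\ge0$,
\begin{gather}
\int|P_{i+1}^{i+n}(\phi_iP^i\one)|\,d\mu\le\theta(n),\tag{A1}\label{A1}\\
\int\Big|P_{i+j+1}^{i+j+n}\Big(\Phi_{i,j}-P^{i+j}\one\int\Phi_{i,j}\,d\mu\Big)\Big|\,d\mu\le\theta(n).\tag{A3}\label{A3}
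\end{gather}
\begin{enumerate}
\item[(a)] If $\theta(n)=Cn^{1-1/\alpha}$ with $\alpha\in(0,1/2)$, there is a Gaussian approximation with
\begin{equation}\label{eq:poly}
\mathrm{Err}_n=O\big(n^\alpha(\log n)^{9/2}\big)\ \text{a.s.},\qquad \mathrm{Err}'_n=O(n^{2\alpha}).
\end{equation}
In particular, the VASIP holds if $\lambda(\sigma_n^2)\succsim n^\gamma$ for some $\gamma>2\alpha$.
\item[(b)] If $\theta(n)=Ce^{-cn}$ with $c>0$, then for each $p\in[1,\infty)$ there is a Gaussian approximation with
\begin{equation}\label{eq:exp}
\mathrm{Err}_n=O\big((\log n)^{13/2}\big)\ \text{a.s.\ and in }L^p,\qquad \mathrm{Err}'_n=O\big((\log n)^3\big).
\end{equation}
\end{enumerate}
\end{theorem}

The labels are those of \cite{Su}, whose condition (A2) is the case $j=0$ of \eqref{A3}.

A \emph{random dynamical system} consists of an invertible ergodic map $\sigma$ of a probability space $\Omega$, non-singular maps $T_\omega$ of $(X,\mu)$ with transfer operators $P_\omega$, and probabilities $d\mu_\omega=h_\omega d\mu$ with $P_\omega h_\omega=h_{\sigma\omega}$. Put $T^n_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$ and define $P_\omega^n$ likewise. Observables $\phi_\omega:X\to\R^d$ are uniformly bounded and satisfy $\int\phi_\omega d\mu_\omega=0$.

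\begin{theorem}[Random Dynamical Systems]\label{thm:random}
Let $\Phi_{\omega,j}=P_\omega^j(\phi_\omega h_\omega)\,\phi^*_{\sigma^j\omega}$. Suppose that for a.e.\ $\omega$ and all $n\ge1$, $j\ge0$,
\begin{equation}\label{Arand}
\int|P_\omega^n(\phi_\omega h_\omega)|\,d\mu\le\theta(n),\quad
\int\Big|P^n_{\sigma^j\omega}\Big(\Phi_{\omega,j}-h_{\sigma^j\omega}\!\int\Phi_{\omega,j}\,d\mu\Big)\Big|\,d\mu\le\theta(n).
\end{equation}
Then, for a.e.\ $\omega$, assertions (a) and (b) of Theorem \ref{thm:main} hold for $S_n=\sum_{k=1}^n\phi_{\sigma^k\omega}\circ T^k_\omega$ on $(X,\mu_\omega)$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
For every $d\ge1$ and $\alpha\in(0,1/2)$ there are a system and observables as in Theorem \ref{thm:main}(a) such that $\lambda(\sigma_n^2)\approx n^{2\alpha}$, and no Gaussian approximation satisfies $S_n-\sum_{k\le n}G_k=o(n^\alpha)$, even in probability. In particular the VASIP fails.
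\end{theorem}

\section{Applications}\label{sec:app}

The intermittent maps of \cite{LSV} are $T_\beta(x)=x+2^\beta x^{1+\beta}$ on $[0,1/2]$ and $T_\beta(x)=2x-1$ on $(1/2,1]$. The reference measure is Lebesgue measure.

\begin{corollary}[Polynomially mixing systems]\label{cor:poly}
Let $T_k=T_{\beta_k}$ with $0<\beta_k\le\beta<1/2$, and let $\sup_k\|\phi_k\|_{\rm Lip}<\infty$. For every $\epsilon>0$ there is a Gaussian approximation with $\mathrm{Err}_n=o(n^{\beta+\epsilon})$ a.s. The VASIP holds if $\lambda(\sigma^2_n)\succsim n^\gamma$ for some $\gamma>2\beta$. The same is true for almost every random composition of such maps over an ergodic base, with the measures $\mu_\omega$ constructed in \cite{Su}.
\end{corollary}

\begin{corollary}[Exponentially mixing systems]\label{cor:exp}
Let $\mathcal V$ be a Banach algebra of functions, continuously embedded in $L^\infty(\mu)$ and containing $\one$. Suppose that the operators $P_{m+1}^{m+n}$ are uniformly bounded on $\mathcal V$ and have norm at most $Ce^{-cn}$ on $\{v\in\mathcal V:\int v\,d\mu=0\}$. If the coordinates of the $\phi_k$ are bounded in $\mathcal V$, then \eqref{eq:exp} holds. The same is true for a.e.\ $\omega$ in a random system, if the $P^n_\omega$ have these properties and the $\phi_\omega$ and $h_\omega$ are bounded in $\mathcal V$.
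\end{corollary}

\begin{corollary}[Stationary dynamical systems]\label{cor:stat}
In Theorem \ref{thm:main}, suppose that $T_k=T$ preserves $\mu$ and $\phi_k=\phi$. Then $\Sigma^2=\lim\sigma_n^2/n$ exists, and in \eqref{eq:poly} and \eqref{eq:exp} one can take $\sum_{k\le n}G_k=\Sigma B_n$, where $B$ is a standard Brownian motion in $\R^d$.

In particular, let $\phi$ be a zero-mean $\R^d$-valued Lipschitz observable on a mixing Young tower \cite{Y}. Then \eqref{eq:poly} holds in this form if the return time has tails $O(n^{-1/\alpha})$, and \eqref{eq:exp} holds if it has exponential tails.
\end{corollary}

\begin{remark}
In the exponential case of Corollary \ref{cor:stat}, the path $t\mapsto n^{-1/2}S_{\lfloor nt\rfloor}$, $t\in[0,1]$, is thus within $O(n^{-1/2}(\log n)^{13/2})$ of $\Sigma B$ in every Wasserstein distance for the uniform norm. Going below $n^{-1/4}$ for dynamical systems is stated as an open problem in \cite[Section 2]{FW}.
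\end{remark}

\section{A Purely Probabilistic Theorem}\label{sec:prob}

\begin{theorem}\label{thm:prob}
Let $(\cE_k)_{k\ge1}$ be a decreasing filtration, and let $X_k$ be $\cE_k$-measurable, zero-mean, uniformly bounded vectors in $\R^d$. Let $\theta$ be a nonincreasing function such that, for $1\le i\le j$ and $n\ge1$,
\begin{equation}\label{eq:theta}
\E|\E(X_j|\cE_{j+n})|\le\theta(n),\qquad \E|\E(X_iX_j^*|\cE_{j+n})-\E X_iX_j^*|\le\theta(n).
\end{equation}
Let $(L_m)_{m\ge0}$ be positive integers with
\begin{equation}\label{eq:L}
L_m\precsim2^{m/2},\qquad 2^m\sum_{r\ge L_m}\theta(r)\precsim L_m^2 .
\end{equation}
Then $S_n=\sum_{k\le n}X_k$ has a Gaussian approximation with
\[
\mathrm{Err}_n=O\Big(\sum_{m\le\log_2n}L_m(m+1)^{9/2}\Big)\ \text{a.s.},\qquad
\mathrm{Err}'_n=O\Big(\sum_{m\le\log_2n}L_m^2\Big).
\]
If $p\ge1$ and $\theta(L_m)\precsim2^{-(2p+1)m}$, the first bound can be made to hold in $L^p$ as well.
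\end{theorem}

We derive this from a coupling on a finite time interval, in which time runs forward.

\begin{proposition}\label{prop}
Let $a,l\ge1$ be integers, $N=2^l$ and $\delta\ge0$. Let $(\cF_k)_{k\in\mathbb Z}$ be an increasing filtration and $\E_k=\E(\cdot|\cF_k)$. Let $Y_k$ be $\cF_k$-measurable vectors in $\R^d$ with $|Y_k|\le1$, and $Y_k=0$ unless $1\le k<N$. Suppose that for all $k$ and $j\in\{k,k+1\}$,
\begin{equation}\label{eq:delta}
\E|\E_{k-2}Y_k|\le\delta,\qquad \E|(\E_{k-2}-\E)(Y_kY_j^*)|\le\delta .
\end{equation}
Put $D_k=(\E_k-\E_{k-1})(Y_k+Y_{k+1})$ and $A_k=\Cov(D_k)$. Let $U$ be uniform on $[0,1]$ and independent of the filtration. Then there are independent vectors $Z_k\sim N(0,A_k)$, $1\le k\le N$, measurable with respect to $\cF_N\vee\sigma(U)$ and jointly independent of $\cF_0$, such that
\begin{equation}\label{eq:prop}
\PP\Big(\max_{t<N}\Big|\sum_{k=1}^t(Y_k-Z_k)\Big|>Cl^{9/2}\Big)\le C\big(N\delta\,l^{-3}+N^{-a}\big).
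\end{equation}
The constant $C$ depends only on $d$ and $a$.
\end{proposition}

\begin{remark}
For bounded martingale differences with deterministic conditional variance matrices we have $\delta=0$ and $D_k=Y_k$. So such martingales satisfy the approximation of \cite{KMT} with $(\log N)^{9/2}$ in place of $\log N$, however degenerate or irregular these matrices are.
\end{remark}

\subsection{Several Inequalities}

Until the end of Subsection \ref{sub:prop} we work in the setting of Proposition \ref{prop}, and constants depend only on $d$ and $a$. Put $g_k=\E_kY_{k+1}$ and $\rho_k=\E_{k-1}Y_{k+1}$. The martingale differences $D_k$ satisfy
\begin{equation}\label{eq:D}
D_k=Y_k+g_k-g_{k-1}-\rho_k,\qquad |D_k|\le4,\qquad \E|\rho_k|\le\delta .
\end{equation}
Let $q_k=\E_{k-2}(D_kD_k^*)$. For any random sequence $(B_k)$ write $\bar B_k=\E_{k-3}B_k$.

\begin{lemma}[Conditional variances]\label{lem:var}
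There are symmetric $\cF_k$-measurable matrices $F_k$ with $|F_k|\le1$, and random variables $e_k\ge0$ with $\E e_k\le C\delta$, such that
\begin{gather}
|\bar q_k-A_k-\bar F_k+F_{k-1}|\le e_k,\label{eq:F1}\\
F_k^2\preceq4(q_k+A_k)+e_kI.\label{eq:F2}
\end{gather}
Moreover, for $1\le s\le t\le N$,
\begin{equation}\label{eq:cov}
\Big|\sum_{k=s}^t\big(A_k-\E[Y_k(Y_{k-1}+Y_k+Y_{k+1})^*]\big)\Big|\le C(1+N\delta).
\end{equation}
\end{lemma}

\begin{proof}
Write $O_1(\delta)$ for a term of $L^1$ norm at most $C\delta$, and put $\Gamma_k=g_kD_k^*$. We have $\E_{k-1}(D_kD_k^*)=\E_{k-1}(Y_kD_k^*+\Gamma_k)$ and $\E_{k-1}(Y_kD_{k-1}^*)=\Gamma_{k-1}$. Hence
\[
q_k=\E_{k-2}[Y_k(D_k+D_{k-1})^*+\Gamma_k-\Gamma_{k-1}].
\]
Here $D_k+D_{k-1}=Y_{k-1}+Y_k+g_k-g_{k-2}-\rho_k-\rho_{k-1}$. Since $\E_{k-2}(Y_kg_k^*)=\E_{k-2}(Y_kY_{k+1}^*)$ and $\E_{k-2}(Y_kg_{k-2}^*)=\rho_{k-1}g_{k-2}^*$, we get
\begin{equation}\label{eq:q}
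q_k=\E_{k-2}[Y_k(Y_{k-1}+Y_k+Y_{k+1})^*+\Gamma_k-\Gamma_{k-1}]+O_1(\delta).
\end{equation}
Taking expectations and summing gives \eqref{eq:cov}. Let $F'_k=(\E_{k-2}-\E)\Gamma_k$. Applying $\E_{k-3}-\E$ to \eqref{eq:q} and using \eqref{eq:delta} gives
\[
\bar q_k-A_k=\E_{k-3}F'_k-F'_{k-1}+O_1(\delta).
\]
Since $\E_{k-1}g_k=\rho_k$, formula \eqref{eq:D} yields $\E_{k-2}\Gamma_k=\E_{k-2}(Y_{k+1}Y_k^*+g_kg_k^*)+O_1(\delta)$. Therefore the symmetric matrix $F_k=(\E_{k-2}-\E)(g_kg_k^*)$ satisfies $F_k-F_k'=O_1(\delta)$. So the left side of \eqref{eq:F1} is $O_1(\delta)$.

For $u\in\R^d$ we have $|F_k'u|\le(\E_{k-2}+\E)|D_k^*u|$, and thus $|F_k'u|^2\le2u^*(q_k+A_k)u$. As $|F_k-F_k'|\le9$,
\[
|F_ku|^2\le4u^*(q_k+A_k)u+18|F_k-F_k'|\,|u|^2 .
\]
Take for $e_k$ the sum of $18|F_k-F'_k|$ and the left side of \eqref{eq:F1}.
\end{proof}

Split $U$ into independent uniform variables $U_1,\dots,U_{N+2}$. Put $\cG_k=\cF_k\vee\sigma(U_j:1\le j\le k)$ for $k\le N$. From now on $\E_k=\E(\cdot|\cG_k)$. This does not change any conditional expectation used so far.

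\begin{lemma}[A continuous embedding]\label{lem:embed}
The filtration extends to $(\cG_s)_{s\in[0,N]}$, carrying a continuous martingale $M$ in $\R^d$ with the following properties. If $D_k'=M_k-M_{k-1}$ and $Q_k=\langle M\rangle_k-\langle M\rangle_{k-1}$, then
\[
|Q_k|\le Cl,\qquad \PP(D_k'\ne D_k)\le N^{-a-2},\qquad 0\preceq\bar q_k-\bar Q_k\preceq64N^{-a-2}I .
\]
\end{lemma}

\begin{proof}
Identify $\R^d$ with $\R$ by a Borel isomorphism, and apply the randomized conditional quantile transform to $D_k$ given $\cF_{k-1}$. This gives a standard normal variable, independent of $\cG_{k-1}$, which together with $\cF_{k-1}$ determines $D_k$. Adding an independent Brownian bridge makes it the endpoint of a Brownian motion $(W^k_s)_{s\in[0,1]}$ independent of $\cG_{k-1}$. We take the extra randomness from $U_k$, so $W^k$ is $\cG_k$-measurable.

For $0\le s<1$ let $\cG_{k-1+s}$ be the completion of $\cG_{k-1}\vee\sigma(W^k_r:r\le s)$. This filtration is right-continuous. The martingale $m_s=\E(D_k|\cG_{k-1+s})$, $s\in[0,1]$, is continuous, with $m_0=0$, $m_1=D_k$ and $|m_s|\le4$. After any stopping time, the conditional mean of the remaining increase of $\tr\langle m\rangle$ is at most $16$. Markov's inequality at successive hitting times gives $\PP(\tr\langle m\rangle_1\ge32j\,|\,\cG_{k-1})\le2^{-j}$.

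Stop $m$ when $\tr\langle m\rangle$ reaches $32(a+2)l$, and concatenate the stopped martingales to obtain $M$. Then $\PP(D_k'\ne D_k|\cG_{k-1})\le N^{-a-2}$. The last claim follows from
$\E_{k-1}(D_kD_k^*-Q_k)=\E_{k-1}[(D_k-D_k')(D_k-D_k')^*]$.
\end{proof}

The next inequality is a form of Tropp's matrix Freedman inequality \cite{Tr}.

\begin{lemma}\label{lem:tropp}
Let $(\xi_j)$ be a finite sequence of symmetric $n\times n$ martingale differences, and let $w_j$ be the conditional expectation of $\xi_j^2$ given the past. Suppose that $\eta>0$ and $\eta|\xi_j|\le1$ for all $j$. Then, with probability at least $1-2ne^{-t}$,
\[
\Big|\sum\xi_j\Big|\le\eta\Big|\sum w_j\Big|+t/\eta .
\]
\end{lemma}

\begin{proof}
Lieb's concavity theorem implies $\E\tr e^{H+\xi}\le\tr e^{H+\log\E e^\xi}$ for a fixed symmetric $H$ and a random symmetric $\xi$; see \cite{Tr}. If $\E\xi=0$ and $|\xi|\le1$, then $\log\E e^\xi\preceq\log(I+\E\xi^2)\preceq\E\xi^2$. So for each sign, $\tr\exp\sum_{j\le k}(\pm\eta\xi_j-\eta^2w_j)$ is a supermartingale starting from $n$. Apply Markov's inequality.
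\end{proof}

Let $\HH=(\R^d)^N$, with the Euclidean scalar product $\langle\cdot,\cdot\rangle$. A sequence $B=(B_k)_{k=1}^N$ of matrices acts on $\HH$ coordinatewise. If $B\succeq0$ we write $\|f\|_B^2=\langle f,Bf\rangle$. The fluctuation of the bracket is
\[
\Delta=Q-A .
\]
Let $K\ge16$ be a constant to be fixed later, and put $V_i=2^iKl^4$. For $0\le i\le l$ define a deterministic operator $R_i$ on $\HH$ by letting $x=R_ib$ solve
\begin{equation}\label{eq:R}
x_1=0,\qquad x_{k+1}=(I-A_k/V_i)x_k+b_k .
\end{equation}
Let $R_{l+1}=J$, where $(Jb)_t=\sum_{k<t}b_k$. Thus $J$ forms partial sums, while $R_i$ forgets a summand once variance of order $V_i$ has accumulated in its direction.

\begin{lemma}[Factorization]\label{lem:factor}
There are deterministic linear maps $\Psi_i:\R^{2d(N-1)}\to\HH$ and a matrix $\Pi$ with $|\Pi|\le1$ such that $R_i=\Psi_i\Pi\Psi_i^*$ for $0\le i\le l+1$. If $|z|\le1$, then $\varphi=\Psi_iz$, extended by $\varphi_0=\varphi_{N+1}=0$, satisfies
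\begin{equation}\label{eq:Psi}
\max_k|\varphi_k|^2\le l,\qquad \|\varphi\|_A^2\le lV_i,\qquad \sum_{k=0}^N|\varphi_{k+1}-\varphi_k|^2\le6l .
\end{equation}
\end{lemma}

\begin{proof}
We use the dyadic splitting familiar from the Rademacher--Menshov theorem. Let $i\le l$ and $V=V_i$. The blocks of $R=R_i$ vanish for $t\le k$, and
\[
R(t,k)=(I-A_{t-1}/V)\cdots(I-A_{k+1}/V)\qquad\text{for }t>k .
\]
The $N-1$ dyadic intervals $E\subset\{1,\dots,N\}$ of length at least two form $l$ generations. Let $E^-$, $E^+$ be the left and right halves of $E$, and $m=\max E^-$. Define $\Psi_E^\pm:\R^d\to\HH$ by
\[
(\Psi_E^+u)_t=R(t,m)u\,1_{t\in E^+},\qquad(\Psi_E^-u)_k=R(m+1,k)^*u\,1_{k\in E^-}.
\]
For $k<t$ there is exactly one $E$ with $k\in E^-$ and $t\in E^+$, and then $R(t,k)=R(t,m)R(m+1,k)$. So $R=\sum_E\Psi_E^+(\Psi_E^-)^*$. Let $\Psi_i$ be the row of all the maps $\Psi_E^\pm$. Let $\Pi$ move each coordinate $(E,-)$ to the place $(E,+)$ and put zero in the places $(E,-)$. Then $R=\Psi_i\Pi\Psi_i^*$.

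Consider $y=\Psi_E^\pm u$. It starts from $u$ in the middle of $E$, and each step outwards replaces $y_k$ by $y_k'=(I-A_k/V)y_k$. Since $0\preceq A_k\preceq16I\preceq VI$,
\[
|y_k|^2-|y'_k|^2\ge y_k^*A_ky_k/V\ge|y_k'-y_k|^2 .
\]
Hence $|y_k|\le|u|$ and $\|y\|_A^2\le V|u|^2$. The squared increments of $y$, including the two jumps at the ends of its support, sum to at most $3|u|^2$. For $i=l+1$ we use the same definitions. Then $y$ is constant on its support, and the same bounds hold because $V_{l+1}\ge16N$.

Within one generation the supports are disjoint, and each pair $\{k,k+1\}$ meets at most two of them. The Cauchy--Schwarz inequality over the $l$ generations gives \eqref{eq:Psi}.
\end{proof}

\begin{lemma}[Size of the fluctuation]\label{lem:fluct}
Put $\Psi_{-1}=\Psi_0$. There is a constant $C_1$ such that for every sufficiently large $K$ the event
\[
\Omega_0=\big\{|\Psi_i^*\Delta\Psi_j|\le C_1l^2\sqrt{V_i}\ \text{ for all }0\le i\le l,\ |j-i|\le1\big\}
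\]
has probability at least $1-C(N\delta\,l^{-3}+N^{-a})$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $K$. Outside an event of probability $CN\delta\,l^{-3}$ we have
\begin{equation}\label{eq:e}
\sum_{k=1}^N(e_k+\bar e_k)\le l^3 .
\end{equation}
Fix $i$, and put $V=V_i$ and $\Psi=(\Psi_{i-1},\Psi_i,\Psi_{i+1})$. This map satisfies \eqref{eq:Psi} with the right sides multiplied by $4$. For a sequence $B$ of matrices write $[B]=\Psi^*B\Psi$. Then
\begin{equation}\label{eq:crude}
|[A]|\le4lV,\qquad |[B]|\le4l\sum_k|B_k| .
\end{equation}
It suffices to prove $|[\Delta]|\le Cl^2\sqrt V$. Define the random numbers
\[
\nu=|[\bar q]|+lV,\qquad \kappa=l\nu/\sqrt V .
\]
They satisfy $l^4\le l^2\sqrt V\le\kappa\le\nu/\sqrt K$ and $\sqrt{l\nu}\le\kappa$.

\emph{Martingale terms.} Let $B$ be one of $Q$, $q$, $F$. Then $|B_k|\le Cl$. By Lemma \ref{lem:embed} and \eqref{eq:F2},
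\begin{equation}\label{eq:B2}
\overline{B_k^2}\preceq Cl(\bar q_k+A_k)+\bar e_kI .
\end{equation}
Write $\Psi(k)z=(\Psi z)_k$. Then $[B-\bar B]=\sum_k\xi_k$, where $\xi_k=\Psi(k)^*(B_k-\bar B_k)\Psi(k)$. Along each residue class modulo $3$ the $\xi_k$ are martingale differences, and
\[
|\xi_k|\le Cl^2,\qquad \E_{k-3}\xi_k^2\preceq4l\,\Psi(k)^*\overline{B_k^2}\,\Psi(k).
\]
For large $K$, Lemma \ref{lem:tropp} applies with $\eta=1/(l\sqrt V)$ and $t=Cl$. Outside an event of probability $N^{-a-1}$ it gives, for all three choices of $B$,
\[
|[B-\bar B]|\le CV^{-1/2}\big|[\overline{B^2}]\big|+Cl^2\sqrt V .
\]
Assume this and \eqref{eq:e}. By \eqref{eq:crude} and \eqref{eq:B2} we have $|[\overline{B^2}]|\le Cl\nu$. Therefore
\begin{equation}\label{eq:mart}
|[Q-\bar Q]|+|[q-\bar q]|+|[F-\bar F]|\le C\kappa .
\end{equation}

\emph{The telescoping term.} By \eqref{eq:mart}, $|[q]|\le C\nu$. So \eqref{eq:F2} gives $|[F^2]|\le C\nu$. Let $\varphi=\Psi z$ with $|z|\le1$, and $\partial_k=\varphi_{k+1}-\varphi_k$. Summation by parts and \eqref{eq:Psi} give
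\[
\Big|\sum_{k=1}^N\varphi_k^*(F_k-F_{k-1})\varphi_k\Big|
=\Big|\sum_{k=0}^N\big(2\partial_k^*F_k\varphi_k+\partial_k^*F_k\partial_k\big)\Big|
\le C\sqrt{l\nu}+Cl\le C\kappa .
\]

\emph{Conclusion.} By \eqref{eq:F1}, $\bar q_k-A_k$ equals $(F_k-F_{k-1})-(F_k-\bar F_k)$ up to a matrix of norm at most $e_k$. Hence $|[\bar q-A]|\le C\kappa$, and so $\nu\le5lV+C\nu/\sqrt K$. For large $K$ this forces $\nu\le10lV$, that is, $\kappa\le10l^2\sqrt V$. Finally $\Delta=(Q-\bar Q)+(\bar Q-\bar q)+(\bar q-A)$, and $|[\bar Q-\bar q]|\le C$ by Lemma \ref{lem:embed}. Thus $|[\Delta]|\le Cl^2\sqrt V$. A union bound over $i$ ends the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}\label{sub:prop}

Fix $K\ge4C_1^2$ for which Lemma \ref{lem:fluct} holds. Then
\begin{equation}\label{eq:half}
|\Psi_i^*\Delta\Psi_i|\le V_i/2\qquad\text{on }\Omega_0,\quad 0\le i\le l .
\end{equation}

\subsubsection*{Correction of the bracket}

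Let $y\in\HH$ and $f=J^*y$. The linear functional $\langle y,JD'\rangle=\sum_kf_k^*D_k'$ of the partial sums has bracket $\|f\|_Q^2$. We perturb $f$ so that this bracket becomes almost equal to the deterministic number $\|f\|_A^2$.

\begin{lemma}\label{lem:correct}
There are a deterministic operator $\cN\succeq0$ on $\HH$, with diagonal entries at most $Cl^8$, and a bounded random linear map $y\mapsto h\in\HH$, with $h_k$ measurable with respect to $\cG_{k-1}$, such that on $\Omega_0$ and for all $y$,
\[
\|h\|_Q^2\le\langle y,\cN y\rangle,\qquad\big|\,\|f+h\|_Q^2-\|f\|_A^2\,\big|\le\langle y,\cN y\rangle .
\]
\end{lemma}

\begin{proof}
Put $z^i=\Psi_i^*y$ for $-1\le i\le l+1$. For $i\ge0$ put $r^i=R_i^*y=\Psi_i\Pi^*z^i$ and $f^i=f-r^i$, so that $f^{l+1}=0$. Let $\psi^0=r^1+r^0$, and $\psi^i=r^{i+1}-r^{i-1}$ for $1\le i\le l$. All these vectors are deterministic. As $\Delta$ is symmetric,
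\begin{align*}
\langle f,\Delta f\rangle-\langle f^0,\Delta f^0\rangle&=\langle r^0,\Delta r^0\rangle+2\langle\Delta r^0,f^0\rangle,\\
\langle f^i,\Delta f^i\rangle-\langle f^{i+1},\Delta f^{i+1}\rangle&=\langle\Delta(r^{i+1}-r^i),f^i+f^{i+1}\rangle .
\end{align*}
Adding these identities gives
\begin{equation}\label{eq:tele}
\langle f,\Delta f\rangle=\langle r^0,\Delta r^0\rangle+\sum_{i=0}^l\langle\Delta\psi^i,f-r^i\rangle .
\end{equation}
Define $x^i\in\HH$ and $h$ by
\[
x^i_1=0,\qquad x^i_{k+1}=(I-Q_k/V_i)x_k^i+\Delta_k\psi_k^i,\qquad h=-\sum_{i=0}^l\frac{x^i}{2V_i}.
\]
Then $h$ is linear in $y$, and $h_k$ depends only on $Q_1,\dots,Q_{k-1}$. By \eqref{eq:R} the recursion can be written in two ways:
\begin{equation}\label{eq:two}
x^i=J(\Delta\psi^i-Qx^i/V_i)=R_i(\Delta\psi^i-\Delta x^i/V_i).
\end{equation}
Pairing both expressions with $y$ and subtracting, we find
\[
\langle\Delta\psi^i,f-r^i\rangle=\big(\langle x^i,Qf\rangle-\langle x^i,\Delta r^i\rangle\big)/V_i .
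\]
Insert this in \eqref{eq:tele}. The terms $\langle x^i,Qf\rangle/V_i$ sum to $-2\langle h,Qf\rangle$, and we obtain the exact formula
\begin{equation}\label{eq:gram}
\|f+h\|_Q^2-\|f\|_A^2=\langle r^0,\Delta r^0\rangle-\sum_{i=0}^l\frac{\langle x^i,\Delta r^i\rangle}{V_i}+\|h\|_Q^2 .
\end{equation}

Now work on $\Omega_0$, and put $\zeta_i=|z^{i-1}|+|z^{i+1}|$. By \eqref{eq:two} and Lemma \ref{lem:factor}, $x^i=\Psi_iw^i$, where
\[
w^i=\Pi\Psi_i^*(\Delta\psi^i-\Delta x^i/V_i)=\Pi\Psi_i^*\Delta\psi^i-\Pi\Psi_i^*\Delta\Psi_iw^i/V_i .
\]
So \eqref{eq:half} gives $|w^i|\le2|\Psi_i^*\Delta\psi^i|\le Cl^2\sqrt{V_i}\,\zeta_i$. Together with \eqref{eq:Psi}, this yields
\[
|\langle x^i,\Delta r^i\rangle|\le Cl^4V_i\,\zeta_i|z^i|,\qquad
\|x^i\|_Q^2\le(lV_i+V_i/2)|w^i|^2\le Cl^5V_i^2\zeta_i^2 .
\]
Hence $\|h\|_Q^2\le Cl^5(\sum_i\zeta_i)^2\le Cl^6\sum_{i=0}^{l+1}|z^i|^2$. Also $|\langle r^0,\Delta r^0\rangle|\le Cl^4|z^0|^2$ by \eqref{eq:half}. In view of \eqref{eq:gram}, both claimed inequalities hold with
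\[
\cN=Cl^6\sum_{i=0}^{l+1}\Psi_i\Psi_i^* .
\]
The diagonal entries of each $\Psi_i\Psi_i^*$ are at most $l$, by \eqref{eq:Psi}.
\end{proof}

\subsubsection*{Construction of the Gaussian vectors}

Define a continuous $\HH$-valued martingale $\widetilde M$ by
\[
\langle y,\widetilde M_s\rangle=\sum_{k=1}^N(f_k+h_k)^*(M_{s\wedge k}-M_{s\wedge(k-1)}),\qquad y\in\HH .
\]
Its bracket $\Lambda_s$ is continuous and nondecreasing, and $\langle y,\Lambda_Ny\rangle=\|f+h\|_Q^2$. Let $\cK=JAJ^*$ and
\[
\tau=N\wedge\inf\{s:\Lambda_s\not\preceq\cK+\cN\}.
\]
By continuity $\Lambda_\tau\preceq\cK+\cN$ always. On $\Omega_0$, Lemma \ref{lem:correct} gives $\cK-\cN\preceq\Lambda_N\preceq\cK+\cN$, and so $\tau=N$. Build a standard Gaussian vector $\xi\in\HH$ from $U_{N+1}$, and set
\[
\Xi=\widetilde M_\tau+(\cK+\cN-\Lambda_\tau)^{1/2}\xi .
\]
The process $\exp(\mathrm i\langle y,\widetilde M_{s\wedge\tau}\rangle+\frac12\langle y,\Lambda_{s\wedge\tau}y\rangle)$ is a bounded martingale. Integrating first over $\xi$, we therefore get
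\[
\E(e^{\mathrm i\langle y,\Xi\rangle}|\cF_0)=e^{-\langle y,(\cK+\cN)y\rangle/2}.
\]
So $\Xi$ has law $N(0,\cK+\cN)$ and is independent of $\cF_0$. By Lemma \ref{lem:transfer} we can write $\Xi=JZ+Z'$, where $Z\sim N(0,A)$ and $Z'\sim N(0,\cN)$ are functions of $\Xi$ and $U_{N+2}$. The vector $Z=(Z_k)$ has the required law, measurability and independence.

\subsubsection*{The error}

On $\Omega_0\cap\{D'=D\}$,
\[
\langle y,JD-JZ\rangle=-\sum_kh_k^*D_k'-\langle y,(\cK+\cN-\Lambda_\tau)^{1/2}\xi\rangle+\langle y,Z'\rangle .
\]
Let $y$ be one of the $dN$ coordinate vectors, so that $\langle y,\cN y\rangle\le Cl^8$. The first term is the final value of a continuous martingale $m$ whose bracket is at most $Cl^8$ on $\Omega_0$. To it we apply the inequality $\PP(|m_N|\ge t,\langle m\rangle_N\le v)\le2e^{-t^2/2v}$. Given $\cG_N$, the second term is Gaussian, with variance at most $Cl^8$ on $\Omega_0$. The third term is Gaussian with variance at most $Cl^8$. Hence, outside a further event of probability $N^{-a}$, all coordinates of $JD-JZ$ are at most $Cl^{9/2}$ in absolute value.

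By \eqref{eq:D}, $|\sum_{k=1}^t(Y_k-D_k)|\le2+\sum_{k=1}^N|\rho_k|$. The last sum exceeds $l^3$ with probability at most $N\delta\,l^{-3}$. With Lemmas \ref{lem:embed} and \ref{lem:fluct}, this proves \eqref{eq:prop}. \qed

\subsection{Proof of Theorem \ref{thm:prob}}

\subsubsection*{The blocks}

We may assume $|X_k|\le1$. As in \cite{MR}, we couple conditionally on each range $I_m=[2^m,2^{m+1})\cap\mathbb N$. Fix $m$ and put $L=2L_m$. We read $I_m$ from right to left: for $k\in\mathbb Z$ let
\begin{gather*}
I_{m,k}=I_m\cap[2^{m+1}-kL,\ 2^{m+1}-(k-1)L),\\
Y_k=\frac1L\sum_{i\in I_{m,k}}X_i,\qquad\cF_k=\cE_{\max(2^m,\,2^{m+1}-kL)} .
\end{gather*}
Let $N=2^l$ be the least power of two exceeding $\lceil2^m/L\rceil$. By \eqref{eq:L}, $N\approx2^m/L_m\succsim2^{m/2}$ and $l\approx m+1$. If $j\in I_{m,k}$, then $\cF_{k-2}\subset\cE_{j+L}$. So \eqref{eq:delta} holds with $\delta=\theta(L)$, and
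\[
N\delta\precsim\frac{2^m}{L_m}\theta(2L_m)\le\frac{2^m}{L_m^2}\sum_{r\ge L_m}\theta(r)\precsim1 .
\]
Extend the space by independent uniform variables $U^{(m)}$, and apply Proposition \ref{prop} with $U=U^{(m)}$. Put $G_i=LZ_k$ if $i$ is the least element of $I_{m,k}$, and $G_i=0$ for the other $i\in I_m$.

The family $(G_i)_{i\in I_m}$ is measurable with respect to $\cE_{2^m}\vee\sigma(U^{(m)})$ and independent of $\cF_0=\cE_{2^{m+1}}$. It is therefore independent of $\cE_{2^{m+1}}\vee\sigma(U^{(m')}:m'>m)$, and hence of all the later families. So all the $G_i$ are independent.

\subsubsection*{Comparison of the sums}

Let $\mathcal D_m=\max_{n\in I_m}|\sum_{i=2^m}^n(X_i-G_i)|$. Then
\[
\mathcal D_m\le L+2L\max_{t<N}\Big|\sum_{k=1}^t(Y_k-Z_k)\Big| .
\]
By \eqref{eq:prop}, the event $\{\mathcal D_m>CL_m(m+1)^{9/2}\}$ has probability $O((m+1)^{-3})$. Since $\mathrm{Err}_n\le\sum_{m\le\log_2n}\mathcal D_m$, the Borel--Cantelli lemma gives the almost sure bound.

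If $\theta(L_m)\precsim2^{-(2p+1)m}$, choose $a\ge4p$. The same event then has probability $O(2^{-2pm})$. The triangle inequality gives $\|\mathcal D_m\|_{2p}\precsim2^m$. By H\"older's inequality $\|\mathcal D_m\|_p\precsim L_m(m+1)^{9/2}$, which gives the bound in $L^p$.

\subsubsection*{Comparison of the variances}

For $i\ne j$ we have $|\E X_iX_j^*|\le\theta(|i-j|)$. So the matrices $c_i=\sum_{j\ge1}\E X_iX_j^*$ are uniformly bounded. For $n\in I_m$, by \eqref{eq:L},
\begin{equation}\label{eq:ci}
\Big|\sigma_n^2-\sum_{i\le n}c_i\Big|\le\sum_{r\ge1}\min(r,n)\theta(r)\precsim L_m^2 .
\end{equation}
Now fix any $m$ with $2^m\le n$, and let $I'$ be the union of the blocks $I_{m,k}$ which meet $[1,n]$. By \eqref{eq:cov},
\[
\sum_{i\in I_m,\,i\le n}\Cov(G_i)={\sum}'\,\E X_iX_j^*+O(L_m^2).
\]
Here $\sum'$ runs over the pairs $i\in I'$, $j\in I_m$ lying in equal or adjacent blocks. It includes all pairs with $i\in I'$ and $|i-j|\le L$, except for at most $2L^2$ pairs with $j\notin I_m$. So it differs from $\sum_{i\in I'}c_i$ by $O(L^2+2^m\sum_{r>L}\theta(r))=O(L_m^2)$. The set $I'$ has fewer than $L$ elements beyond $n$. Summing over $m$ and using \eqref{eq:ci} gives the bound on $\mathrm{Err}'_n$. \qed

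\section{Proof of Theorems \ref{thm:main} and \ref{thm:random}}\label{sec:pf}

The reduction to Theorem \ref{thm:prob} is the one in \cite{Su}. Let $X_k=\phi_k\circ T^k$ and $\cE_k=(T^k)^{-1}\mathcal B$. For bounded $F$ we have $\E(F|\cE_k)=(P^kF/P^k\one)\circ T^k$, so
\[
\E|\E(F|\cE_k)|=\int|P^kF|\,d\mu .
\]
Also $P^iX_i=\phi_iP^i\one$ and $P^{i+j}(X_iX_{i+j}^*)=\Phi_{i,j}$. Thus \eqref{A1} and \eqref{A3} are equivalent to \eqref{eq:theta}.

In case (a) take $L_m=\lceil2^{\alpha m}\rceil$. Then $2^m\sum_{r\ge L_m}\theta(r)\precsim2^mL_m^{2-1/\alpha}\le L_m^2$, and Theorem \ref{thm:prob} gives \eqref{eq:poly}. If $\lambda(\sigma_n^2)\succsim n^\gamma$ with $\gamma>2\alpha$, the VASIP follows with any $\epsilon\in(0,1-2\alpha/\gamma)$. In case (b) take $L_m=C'(m+1)$ with a large integer $C'$, which gives \eqref{eq:exp}.

For Theorem \ref{thm:random}, fix $\omega$ such that the hypotheses hold along its whole orbit. Take $X_k=\phi_{\sigma^k\omega}\circ T_\omega^k$ and $\cE_k=(T^k_\omega)^{-1}\mathcal B$ on $(X,\mu_\omega)$. Now $\E|\E(F|\cE_k)|=\int|P_\omega^k(Fh_\omega)|\,d\mu$, and
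\[
P^i_\omega(X_ih_\omega)=\phi_{\sigma^i\omega}h_{\sigma^i\omega},\qquad P_\omega^{i+j}(X_iX_{i+j}^*h_\omega)=\Phi_{\sigma^i\omega,j}.
\]
So \eqref{Arand} gives \eqref{eq:theta}, and we conclude as before. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $X=([0,1]^d)^{\mathbb N}$, with the product of Lebesgue measures. Cut each $I_m=[2^m,2^{m+1})\cap\mathbb N$ into blocks of length $L_m=2^{\lfloor\alpha m\rfloor}$. Let $T_k$ be the left shift if $k$ is the first element of a block, and the identity otherwise. Let $\chi_m:[0,1]\to\{-1,0,1\}$ take each of the values $\pm1$ on a set of measure $2^{-m-1}L_m$. For $k\in I_m$ define $\phi_k(x)$ by applying $\chi_m$ to each coordinate of $x_1\in[0,1]^d$.

The vectors $X_k=\phi_k\circ T^k$ are constant along each block and independent for different blocks. Let $j\in I_m$. If $j+n$ lies in a later block than $j$, both left sides in \eqref{eq:theta} vanish. Otherwise $n<L_m$, and both are at most
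\[
C\mu(X_j\ne0)\precsim2^{-m}L_m\le L_m^{1-1/\alpha}\le n^{1-1/\alpha}.
\]
So \eqref{A1} and \eqref{A3} hold. Since $\Cov(\sum_{k\in I_m}X_k)=L_m^2I$, we have $\lambda(\sigma_n^2)\approx n^{2\alpha}$.

The first coordinate of $L_m^{-1}\sum_{k\in I_m}X_k$ is a sum of $2^m/L_m$ independent copies of $\chi_m$. It converges in law to the difference of two independent Poisson variables with mean $1/2$. If $S_n-\sum_{k\le n}G_k=o(n^\alpha)$ in probability, this law would also be the limit of the first coordinate of $L_m^{-1}\sum_{k\in I_m}G_k$. That is impossible, because weak limits of Gaussian laws are Gaussian. \qed

\section{Proof of Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
For these maps and uniformly Lipschitz observables, \eqref{A1}, \eqref{A3} and \eqref{Arand} hold with $\theta(n)=Cn^{1-1/\alpha}$ for every $\alpha\in(\beta,1/2)$, by \cite[Section 7]{Su}. Apply Theorems \ref{thm:main} and \ref{thm:random} with $\alpha$ close to $\beta$.
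\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
In \eqref{A1}, \eqref{A3} and \eqref{Arand}, the outer product of $n$ transfer operators acts on functions whose entries have integral zero and are uniformly bounded in $\mathcal V$. So these conditions hold with $\theta(n)=Ce^{-cn}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stat}]
Let $\Sigma^2=\E X_1X_1^*+\sum_{r\ge1}\E(X_1X_{1+r}^*+X_{1+r}X_1^*)$. By stationarity, $|\sigma_n^2-n\Sigma^2|\precsim\sum_r\min(r,n)\theta(r)$. As in \eqref{eq:ci}, this is $O(n^{2\alpha})$ in case (a), and it is bounded in case (b). Now combine Theorem \ref{thm:main} with Lemma \ref{lem:BM}.

On a mixing Young tower, $\int|P^n\psi|\,d\mu\le\theta(n)\|\psi\|_{\rm Lip}$ for zero-mean Lipschitz $\psi$, where $\theta(n)=Cn^{1-1/\alpha}$ or $Ce^{-cn}$ according to the tails \cite{Y}. Also $\sup_j\|P^j\phi\|_{\rm Lip}<\infty$, see \cite[Section 7]{Su}. These two facts give \eqref{A1} and \eqref{A3}.
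\end{proof}

\section{Appendix}

\begin{lemma}[Transfer, {\cite[Theorem 6.10]{Ka}}]\label{lem:transfer}
Let $\xi,\eta$ be random elements of Polish spaces, let $\xi'$ have the law of $\xi$, and let $U$ be uniform on $[0,1]$ and independent of $\xi'$. Then there is a measurable function $\eta'$ of $(\xi',U)$ such that $(\xi',\eta')$ has the law of $(\xi,\eta)$.
\end{lemma}

\begin{lemma}[Passing to a Brownian motion]\label{lem:BM}
Let $v_n=n^{2\alpha}$ or $v_n=\log^3(n+1)$. Let $G_k$ be independent zero-mean Gaussian vectors with $H_n:=\sum_{k\le n}\Cov(G_k)=n\Sigma^2+O(v_n)$, where $\Sigma\succeq0$. Then, on an extension, there is a standard Brownian motion $B$ such that
\[
\max_{m\le n}\Big|\sum_{k\le m}G_k-\Sigma B_m\Big|=O\big(\sqrt{v_n\log n}\big)\qquad\text{a.s.\ and in every }L^p,\ p<\infty .
\]
\end{lemma}

\begin{proof}
By the Gaussian tail bound and a union bound, it suffices to write $\sum_{k\le n}G_k-\Sigma B_n$ as a sum of boundedly many zero-mean Gaussian vectors with variances $O(v_n)$. The projection of $\sum_{k\le n}G_k$ onto $\ker\Sigma$ is such a vector. Restricting to the range of $\Sigma$, we may therefore assume $\Sigma=I$.

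Let $|H_n-nI|\le cv_n$. Put $n_0=0$, and let $n_{j+1}$ be the least $n>n_j$ with $n-n_j\ge2cv_n$. Then $n_{j+1}-n_j\precsim v_{n_j+1}$. With $t_j=(n_j+n_{j+1})/2$ we have
\[
H_{n_j}\preceq t_jI\preceq H_{n_{j+1}} .
\]
So there is a zero-mean Gaussian sequence $W_0,W_0',W_1,W_1',\dots$ with independent increments, $\Cov(W_j)=H_{n_j}$ and $\Cov(W_j')=t_jI$. Using Lemma \ref{lem:transfer} twice, we arrange that $W_j=\sum_{k\le n_j}G_k$ and $W_j'=B_{t_j}$ for all $j$. For $n_j\le n<n_{j+1}$,
\[
\sum_{k\le n}G_k-B_n=\sum_{n_j<k\le n}G_k+(W_j-W_j')+(B_{t_j}-B_n),
\]
and each of the three terms has variance $O(v_n)$.
\end{proof}

\end{document}
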